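\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\O{{\cal O}}
\def\B{{\cal B}}
\def\K{{\cal C}}
\def\ch{{\rm ch}}
\def\nch{\overline{\rm ch}}
\def\rk{{\rm rk}\,}
\def\tr{{\rm tr}\,}
\def\QED{\hspace*{\fill} Q.E.D.\par\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]

\title{Stable bundles over abelian varieties: Chern characters up to multiples.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract}.
We ask which cohomology classes on a polarized abelian variety are proportional to Chern characters of stable vector bundles. We show that, away from the boundary of a convex cone, the answer depends only on the discriminant: the higher Chern classes are unconstrained. We compute this cone for several classes of abelian varieties of arbitrary dimension. For abelian threefolds, with any N\'eron--Severi group and any polarization, we obtain an explicit necessary and sufficient condition.

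\section{Introduction.}

This paper deals with the existence problem for stable vector bundles in dimension three and higher. Equivalently, we want to know which topological types carry irreducible Hermitian--Einstein connections. We consider abelian varieties, and we prescribe the Chern character up to a positive factor.

Let $X=T/\Lambda$ be a complex abelian variety of dimension $g\geq2$, and let $H$ be an ample line bundle with class $h$. By a bundle we mean a holomorphic vector bundle, and stability means slope stability with respect to $h$. Let $A^k\subset H^{2k}(X,\Q)$ be the space of algebraic classes and let $A=\bigoplus A^k$. For a bundle $E$ put
\[
\nch(E)=\ch(E)/\rk E .
\]
We call a class $u=1+u_1+\dots+u_g\in A$ {\it realizable} if $u=\nch(E)$ for a stable bundle $E$. The discriminant of $u$ is
\[
\Delta(u)=u_1^2-2u_2\in A^2,
\]
and we write $\Delta(E)$ for $\Delta(\nch(E))$. Let $\B\subset A^2_\R$ be the convex cone generated by the discriminants of semistable bundles.

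\begin{thm}\label{thm1}
The class $h^2$ is an interior point of $\B$. Every class $u=1+u_1+\dots+u_g\in A$ such that $\Delta(u)$ is an interior point of $\B$ is realizable.
\end{thm}

To describe $\B$ we identify cohomology classes with constant forms on $T$. A real $(1,1)$-form $\beta$ is primitive if $\beta h^{g-1}=0$. Let $\K\subset H^{2,2}(X,\R)$ be the convex cone generated by the forms $-\beta^2$, where $\beta$ runs over all primitive real $(1,1)$-forms, algebraic or not. This cone depends only on the Hermitian space $(T,h)$.

\begin{thm}\label{thm2}
We have $\B\subset\K$. Conversely, a class $u$ with $\Delta(u)$ in the interior of $\K$ is realizable in each of the following cases.

{\rm a)} $X$ is isogenous to a power of an elliptic curve with complex multiplication.

{\rm b)} The algebra ${\rm End}(X)\otimes\Q$ is commutative, and $\Delta(u)$ is a linear combination of products of divisor classes.

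{\rm c)} $X$ is arbitrary, and $\Delta(u)=h\eta$ for some $\eta\in A^1$.
\end{thm}

In dimension three we can also treat the boundary of the cone, so that the answer is complete. For a primitive real $(1,1)$-class $\eta$ on a threefold put $|\eta|^2=-h\eta^2/h^3$. This is a Euclidean norm.

\begin{thm}\label{thm3}
Let $g=3$ and let $u=1+u_1+u_2+u_3\in A$. Write $\Delta(u)=c\,h^2+h\eta$ with $c\in\Q$ and $\eta$ primitive. Then $u$ is realizable if and only if one of the following holds:

{\rm a)} $|\eta|<2c$;

{\rm b)} $u=e^{u_1}$;

{\rm c)} $u=e^{u_1}(1-\lambda[Y])$ for an elliptic curve $Y\subset X$ and a rational $\lambda>0$.
\end{thm}

For comparison, the inequality of Bogomolov \cite{Bog} says only that $c\geq0$. Note that $u_3$ is arbitrary in case a).

On surfaces the existence problem was solved by Dr\'ezet and Le Potier \cite{DL} for the plane, and for sheaves on abelian surfaces see Yoshioka \cite{Yo}. In higher dimension Maruyama \cite{Mar} used elementary transformations to construct stable bundles with large $c_2h^{g-2}$, without prescribing the Chern character. Douglas, Reinbacher and Yau \cite{DRY} drew attention to the problem for threefolds with trivial canonical bundle, and conjectured sufficient conditions involving a bound on $c_3$. On abelian varieties the classes $e^\mu$ are realized by the semihomogeneous bundles of Mukai \cite{Muk}. On abelian threefolds there are inequalities involving $\ch_3$ for tilt-stable complexes \cite{MP}, \cite{BMS}. Theorem \ref{thm3} shows that for slope-stable bundles no bound on $\nch_3$ in terms of $\nch_1$ and $\nch_2$ can be independent of the rank.

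The inclusion $\B\subset\K$ is L\"ubke's argument \cite{Lub} without the final integration against $h^{g-2}$. Inequalities of this kind are studied in \cite{CW} and \cite{PRT}. Our contribution is the converse. It uses Maruyama's elementary transformations and, as in \cite{BMS}, rescaling by multiplication maps. We do not bound the rank of the bundles that we construct. For $g\geq4$ we do not treat the boundary of $\B$, and we do not determine $\B$ beyond the cases listed in Theorem \ref{thm2}.

The rest of the introduction collects the standard facts that we use and outlines the construction. Section 2 contains the linear algebra of the cone $\K$. In section 3 we prove that general elementary transformations are stable, with a bound that does not depend on the rank. The three theorems are proved in section 4.

Replacing $H$ by a power, we assume that $H$ is very ample and $h^g>8$. We write $F(m)=F\otimes H^m$. Duals, tensor products and finite pullbacks of semistable bundles are semistable, and stability and semistability are open conditions in families. For large $a$, a semistable bundle remains semistable on a general complete intersection of $g-1$ divisors in $|H^a|$. All this can be found in \cite{HL}, sections 2.3, 3.1, 3.2 and 7.1. We also use the following converse.

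\medskip
(R) {\it Let $C\subset X$ be a smooth connected curve whose class is proportional to $h^{g-1}$. If $E|_C$ is stable (semistable), then so is the bundle $E$.}
\medskip

Indeed, by openness $E$ is stable (semistable) on a general translate of $C$. A saturated subsheaf of $E$ is a subbundle outside a set of codimension two, and a general translate of $C$ misses this set.

A stable bundle has a Hermitian--Einstein connection \cite{Don}, \cite{UY}. Conversely, a bundle with such a connection is polystable, that is, a direct sum of stable bundles of the same slope \cite{Kob}. Let $E$ be stable of rank $r$, and let $\Theta$ be the trace-free part of $\frac{i}{2\pi}$ times the curvature. Then
\begin{equation}\label{eq:cw}
e^{-c_1(E)/r}\,\nch(E)=\frac1r\,[\tr e^{\Theta}],\qquad
\Delta(E)=-\frac1r\,[\tr\Theta^2].
\end{equation}
At a point of $X$ write $\Theta=\sum\beta_j\otimes\Phi_j$, where the $\Phi_j$ form an orthonormal basis of the trace-free Hermitian endomorphisms. The Hermitian--Einstein equation implies that the $\beta_j$ are primitive real $(1,1)$-forms. Therefore
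\begin{equation}\label{eq:pt}
-\tr\Theta^2=\sum_j(-\beta_j^2)\in\K .
\end{equation}
The cone $\K$ is closed, because $-\beta^2h^{g-2}>0$ for every primitive $\beta\neq0$, so that $\K$ has a compact base. The class of a closed form on a torus is its average. Hence $\Delta(E)\in\K$ for every stable bundle $E$.

To prove Theorem \ref{thm1} we proceed in three steps. We first construct enough semistable bundles. We then show by a convexity argument that the direct sums of finitely many of them give all rational classes of degree zero near $u$, if $u_1=0$. Finally we turn such a direct sum into a stable bundle by an elementary transformation on a covering of $X$. This changes $\nch$ by a small amount that does not depend on the multiplicities of the summands, so the change can be compensated in advance.

\section{The cone $\K$.}

We use coordinates $z_1,\dots,z_g$ on $T$ in which $h=e_1+\dots+e_g$, where $e_j=i\,dz_j\wedge d\bar z_j$, and we call them unitary. A real $(1,1)$-form is identified by means of $h$ with a Hermitian operator on $T$. The form is primitive exactly when the operator has trace zero. Since
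\begin{equation}\label{eq:e12}
e_1e_2=-\tfrac12(e_1-e_2)^2,
\end{equation}
the cone $\K$ contains all strongly positive $(2,2)$-forms. In particular its interior is not empty.

Let $T=T_0\oplus T_1\oplus\dots\oplus T_s$ be an orthogonal decomposition, where $T_0=0$ is allowed. Put $U=U(T_1)\times\dots\times U(T_s)$, and let $h_j$ be the part of $h$ that lives on $T_j$. The space $J$ of $U$-invariant real $(1,1)$-forms is spanned by $h_1,\dots,h_s$ and by all real $(1,1)$-forms on $T_0$.

\begin{prop}\label{prop:av}
Every $U$-invariant element of $\K$ is a sum of forms $-\alpha^2$ and $l^2$, where $\alpha\in J$ is primitive and $l\in J$ is semipositive.
\end{prop}

{\bf Proof:} Denote by $p_j$ the averaging over $U(T_j)$ and by $p=p_1\cdots p_s$ the averaging over $U$. It is enough to consider the element $p(-\beta^2)$ with $\beta$ primitive.

Fix $j\geq1$ and let $z_1,\dots,z_n$ be unitary coordinates on $T_j$. Write $\beta=p_j\beta+\beta'+\beta''$, where $\beta'$ is a form of trace zero on $T_j$ and
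\[
\beta''=i\sum_{a=1}^n(\phi_a\wedge d\bar z_a+dz_a\wedge\bar\phi_a)
\]
for some $(1,0)$-forms $\phi_a$ on $T_j^\perp$. The forms $\beta'$ and $\beta''$ have average zero, and $\beta'\beta''$ changes sign under $-1\in U(T_j)$. Thus
\[
p_j(\beta^2)=(p_j\beta)^2+p_j(\beta'^2)+p_j(\beta''^2).
\]
If $n=1$ then $\beta'=0$. Otherwise let $a_1,\dots,a_n$ be the eigenvalues of $\beta'$. We have $p_j(e_1e_2)=h_j^2/(n(n-1))$ and $-2\sum_{b<c}a_ba_c=\sum a_b^2$. We also have $p_j(i\,dz_a\wedge d\bar z_b)=\delta_{ab}h_j/n$. Hence
\[
p_j(-\beta'^2)=\frac{\sum a_b^2}{n(n-1)}\,h_j^2,\qquad
p_j(-\beta''^2)=\frac2n\,h_j\sum_a i\,\phi_a\wedge\bar\phi_a .
\]
So $p_j(-\beta^2)=-(p_j\beta)^2+h_j\psi$ with $\psi$ semipositive. Applying this for $j=1,\dots,s$ in turn and then averaging over $U$, we obtain
\[
p(-\beta^2)=-(p\beta)^2+\sum_jh_j\psi_j ,
\]
where $p\beta\in J$ is primitive and the $\psi_j\in J$ are semipositive.

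It remains to treat a product $\psi\psi'$ of two nonzero semipositive elements of $J$. Multiplying $\psi$ and dividing $\psi'$ by the same positive number, we can make $\psi-\psi'$ primitive. Then $4\psi\psi'=(\psi+\psi')^2-(\psi-\psi')^2$ has the required form.
\QED

Now let $g=3$. In suitable unitary coordinates a real $(2,2)$-form can be written as
\[
\Delta=d_1e_2e_3+d_2e_1e_3+d_3e_1e_2=c\,h^2+h\eta ,
\]
where $\eta=\sum\eta_je_j$ is primitive and $d_j=2c-\eta_j$. We obtain
\begin{equation}\label{eq:sig}
d_1+d_2+d_3=6c,\qquad d_1d_2+d_1d_3+d_2d_3=3(4c^2-|\eta|^2).
\end{equation}

\begin{prop}\label{prop:three}
For $g=3$ the cone $\K$ is the round cone $|\eta|\leq2c$. If $\Delta\neq0$ lies on its boundary, then one of the following holds.

{\rm (i)} There is a nondegenerate form $\alpha$ such that every primitive $\beta$ with $\beta^2\in\R\Delta$ is a multiple of $\alpha$.

{\rm (ii)} In suitable unitary coordinates $\Delta$ is a positive multiple of $e_1e_2$, and every primitive $\beta$ with $\beta^2\in\R\Delta$ involves only $z_1$ and $z_2$.
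\end{prop}

{\bf Proof:} Regard $\Delta$ as the Hermitian operator with eigenvalues $d_j$. Let $\beta=\sum a_je_j$ with $\sum a_j=0$. The form $-\beta^2$ has
\[
(d_1,d_2,d_3)=-2(a_2a_3,\ a_1a_3,\ a_1a_2),
\]
so it corresponds to $-2$ times the adjugate of the operator $\beta$. The two sums in (\ref{eq:sig}) are equal to $\sum a_j^2$ and $0$. Thus $-\beta^2$ lies on the boundary of the round cone, and it vanishes only for $\beta=0$.

Conversely, let $\Delta\neq0$ lie on this boundary. Suppose that all $d_j$ are nonzero. Then $\alpha=\sum d_j^{-1}e_j$ is primitive by (\ref{eq:sig}), and $-\alpha^2$ is a multiple of $\Delta$. The multiple is positive because both forms have $c>0$. An operator with invertible adjugate is proportional to the inverse of its adjugate, and this gives (i).

If some $d_j$ vanishes, then by (\ref{eq:sig}) two of them do. So $\Delta$ is a positive multiple of $e_1e_2$, which lies in $\K$ by (\ref{eq:e12}). If the adjugate of $\beta$ has rank one, its image is the kernel of $\beta$. This gives (ii).

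In both cases $\Delta\in\K$. The round cone is generated by its boundary, so it coincides with $\K$.
\QED

\section{Elementary transformations.}

We begin with bundles on a smooth connected projective curve $C$ of genus $\gamma$. By the slopes of a bundle we mean the slopes of its Harder--Narasimhan factors. Clifford's theorem for semistable bundles (\cite{BGN}, Theorem 2.1), applied to these factors, gives
\begin{equation}\label{eq:cliff}
h^0(V)\leq\tfrac12\deg V+\rk V
\end{equation}
whenever all slopes of $V$ lie in $[0,2\gamma-2]$.

Let $G$ be a bundle of rank $2q$ on $C$ and let $x_1,\dots,x_k$ be distinct points. For a collection $b=(K_1,\dots,K_k)$ of $q$-dimensional subspaces $K_i\subset G_{x_i}$, denote by $E_b\subset G$ the sheaf of sections whose value at $x_i$ lies in $K_i$ for every $i$. The bundles $E_b$ form a family over a product $B$ of Grassmannians, and $\mu(E_b)=\mu(G)-k/2$.

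\begin{lem}\label{lem:curve}
Suppose that all slopes of $G$ differ from $\mu(G)$ by at most $\kappa$, and that
\[
8+4\kappa<k\leq2\gamma-2 .
\]
Then $E_b$ is stable for general $b$.
\end{lem}

{\bf Proof:} The relative Quot schemes of the family are covered by countably many smooth locally closed subvarieties. By generic smoothness we can choose $b\in B$ which is a regular value for the projections of all of them. Then every subbundle of $E=E_b$ extends to first order along every tangent vector to $B$ at $b$. By openness it is enough to show that this $E$ is stable.

Suppose that it is not. Then there is a subbundle $E'$ of rank $r'$, with quotient $E''$ of rank $r''$, such that $r'r''>0$ and every slope of $E'$ is at least every slope of $E''$. We take the first Harder--Narasimhan factor if $E$ is not semistable, and a subbundle of slope $\mu(E)$ otherwise. Thus $\mu(E')\geq\mu(E)$, and all slopes of ${\cal H}={\cal H}om(E',E'')$ are $\leq0$.

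Let $G'$ be the saturation of $E'$ in $G$, and let $\rho_i$ be the length of $G'/E'$ at $x_i$. The assumption on $G$, applied to $G'$ and to $G/G'$, gives
\[
\deg G'\leq r'\mu(G)+\kappa\min(r',r'').
\]
Since $\deg E'\geq r'(\mu(G)-k/2)$, we get
\begin{equation}\label{eq:rho}
\sum_i\Big(\rho_i-\frac{r'}2\Big)\leq\kappa\min(r',r'').
\end{equation}

A tangent vector at $b$ is a collection of maps $\theta_i:K_i\to G_{x_i}/K_i$. Extend $\theta_i$ to an endomorphism of $G$ near $x_i$. The corresponding deformation of $E$ inside $G[\varepsilon]$, where $\varepsilon^2=0$, is $(1+\varepsilon\theta_i)E[\varepsilon]$ near $x_i$ and $E[\varepsilon]$ away from these points. We have $\theta_iE\subset G\subset E(x_i)$ near $x_i$, so $\theta_i$ induces a local section $\bar\theta_i$ of ${\cal H}(x_i)$. A first order extension of $E'$ is given by a section $\psi$ of ${\cal H}$ over the complement of the $x_i$ such that $\psi-\bar\theta_i$ is regular at $x_i$ for every $i$.

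Let $N_i$ be the space of polar parts of all the $\bar\theta_i$. Let ${\cal H}'\subset{\cal H}(\sum x_i)$ be the sheaf of sections with polar parts in the $N_i$, and put $N=\sum\dim N_i$. Then ${\cal H}'/{\cal H}$ has length $N$. By the choice of $b$, the map $H^0({\cal H}')\to\bigoplus N_i$ is surjective. Hence $h^0({\cal H}')\geq N$.

Let $V\subset{\cal H}'$ be the subsheaf generated by global sections. Its slopes lie in $[0,k]$, and $\deg V\leq\deg(V\cap{\cal H})+N\leq N$. Now (\ref{eq:cliff}) gives $N\leq N/2+r'r''$, that is,
\begin{equation}\label{eq:upper}
N\leq2r'r''.
\end{equation}

Let us compute $N$. If $z$ is a local coordinate at $x=x_i$, the polar part of $\bar\theta_i$ is the composition
\[
E'_x\longrightarrow K_i\stackrel{\theta_i}{\longrightarrow}G_x/K_i
\stackrel{z}{\longrightarrow}E_x\longrightarrow E''_x .
\]
The map $z$ identifies $G_x/K_i$ with the kernel $P$ of $E_x\to G_x$. The space $E'_x\cap P$ is the kernel of $E'_x\to G'_x$. It has dimension $\rho_i$, because $G'/E'\subset G/E$ is annihilated by $z$. So the map $E'_x\to K_i$ has rank $r'-\rho_i$, and the map $G_x/K_i\to E''_x$ has rank $q-\rho_i$. As $\theta_i$ is arbitrary and $r'+r''=2q$,
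\[
\dim N_i=(r'-\rho_i)(q-\rho_i)
=\frac{r'r''}4-q\Big(\rho_i-\frac{r'}2\Big)+\Big(\rho_i-\frac{r'}2\Big)^2 .
\]
Using (\ref{eq:rho}) and $q\leq\max(r',r'')$ we obtain
\[
N\geq r'r''\Big(\frac k4-\kappa\Big)>2r'r''.
\]
This contradicts (\ref{eq:upper}).
\QED

We return to the abelian variety $X$.

\begin{prop}\label{prop:elem}
Let $C\subset X$ be a curve of genus $\gamma$ as in {\rm (R)}, and let $D$ be a smooth divisor meeting $C$ transversally in $k$ points. Let $G$ be a bundle of rank $2q$ with $q\geq g$, and let $M$ be a line bundle. Assume that $G|_C$ and $k$ satisfy the conditions of Lemma \ref{lem:curve}, that $G^*\otimes M$ is globally generated, and that the map
\[
H^0(X,G^*\otimes M)\to H^0(C\cap D,G^*\otimes M)
\]
is surjective. Then there is a stable bundle $E$ with
\[
\ch(E)=\ch(G)-q\,e^{c_1(M)}\big(1-e^{-[D]}\big).
\]
\end{prop}

{\bf Proof:} A general map $\phi:G\to M^{\oplus q}$ is surjective, since the $q\times2q$ matrices of rank less than $q$ have codimension $q+1>g$. Let $E$ be the kernel of $G\to M^{\oplus q}|_D$. It is locally free, because the quotient has projective dimension one, and it has the stated Chern character. By transversality $E|_C=E_b$, where $K_i$ is the kernel of $\phi$ at the point $x_i\in C\cap D$. The last assumption shows that $b$ is general when $\phi$ is. So $E$ is stable by Lemma \ref{lem:curve} and (R).
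\QED

\subsection{Rescaling and twisting.}

For $t\in\Q$ let $\delta_t$ be the operator that multiplies $A^k$ by $t^k$. The multiplication map $[n]:X\to X$ acts on $A$ as $\delta_{n^2}$. For any bundle $E$, the bundle $[n]^*[n]_*E$ is a direct sum of translates of $E$. Therefore
\[
\nch([n]^*E)=\delta_{n^2}\nch(E),\qquad
\nch([n]_*E)=\delta_{1/n^2}\nch(E),
\]
and both operations preserve semistability.

Given $\mu\in A^1$, choose $n$ and a line bundle $L$ with $c_1(L)=n^2\mu$, and put $W_\mu=[n]_*L$. This is a semihomogeneous bundle \cite{Muk}. It has a connection of constant scalar curvature form, and $\nch(W_\mu)=e^\mu$. Tensoring with $W_\mu$ preserves semistability and does not change the discriminant.

\begin{lem}\label{lem:twist}
If $u$ is realizable, then so is $e^\mu\,\delta_{1/n^2}u$ for all $\mu\in A^1$ and $n\geq1$.
\end{lem}

{\bf Proof:} Let $u=\nch(E)$ with $E$ stable. For any $m$ the bundle $[m]^*E$ is Hermitian--Einstein, hence polystable. The group $X[m]$ permutes its isotypic components transitively, since otherwise $E$ would decompose. So all stable summands of $[m]^*E$ are isomorphic to translates of one another.

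The bundle $G=[n]_*E\otimes W_\mu$ is also Hermitian--Einstein, and $\nch(G)=e^\mu\delta_{1/n^2}u$. For sufficiently divisible $m$, the bundle $[mn]^*G$ is a direct sum of translates of $[m]^*E$ tensored with line bundles of class $m^2n^2\mu$. Hence all its stable summands have the same $\nch$. A stable summand $G'$ of $G$ pulls back to a direct sum of some of them, and so $\nch(G')=\nch(G)$.
\QED

\section{Proofs of the theorems.}

\subsection{Construction of semistable bundles.}

\begin{lem}\label{lem:steiner}
For every ample class $l\in A^1$ there is a semistable bundle $S_l$ with
\[
\nch(S_l)=2e^l-e^{2l}.
\]
In particular $c_1(S_l)=0$ and $\Delta(S_l)=2l^2$.
\end{lem}

{\bf Proof:} Fix a curve $C$ as in (R). Using $[n]_*$ we may replace $l$ by $n^2l$. So we assume that $l=c_1(L)$, where $L$ is globally generated and $H^0(X,L)\to H^0(C,L)$ is surjective.

A general map $\O^{\oplus2g}\to L^{\oplus g}$ is surjective on $X$, and its restriction to $C$ is a general map between these bundles on $C$. On $C$ there is a surjection $\O^{\oplus2}\to L$, with kernel $L^{-1}$. The sum of $g$ copies of it has a semistable kernel. By openness and (R), the kernel $K$ of a general map on $X$ is semistable. Put $S_l=K\otimes L$.
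\QED

\begin{cor}\label{cor:signs}
Let $3\leq k\leq g$. Among the semistable bundles with $c_1=0$ there is one for which $\nch_k$ is a negative multiple of $h^k$, and one for which it is a positive multiple of $h^k$.
\end{cor}

{\bf Proof:} We compute the coefficient of $h^k/k!$ in $\nch$. For $S_h$ it is $2-2^k<0$. For $S_h^*$ and $k=3$ it is $6$. For $S_h^{\otimes3}$ and $k=4$ it is
\[
8\cdot3^4-12\cdot4^4+6\cdot5^4-6^4=30 .
\]
For $S_h^{\otimes2}$ it is $4\cdot2^k-4\cdot3^k+4^k$, which is positive for $k\geq5$.
\QED

\begin{lem}\label{lem:any}
For every $z\in A$ there is a stable bundle whose Chern character is congruent to a positive multiple of $z$ modulo the subspace $\Q[h]\subset A$.
\end{lem}

{\bf Proof:} A positive multiple of $z$ has the form $\ch(F')-\ch(F'')$. Let $F'''$ be the kernel of a surjection onto $F''$ from a direct sum of powers of $H$. Then $F=F'\oplus F'''$ satisfies the required congruence.

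Choose $b>0$ such that $F(b)$ and $F^*(b)$ are globally generated, and put $d=8b+9$. Let $C$ be a general complete intersection of $g-1$ divisors in $|H^d|$, and let $D\in|H^d|$ be general. The slopes of $G=F^{\oplus2g}$ on $C$ differ from their mean by at most $\kappa=2b\,(h\cdot C)$. Also $k=d\,(h\cdot C)>8+4\kappa$ and $2\gamma-2=(g-1)k$. So Proposition \ref{prop:elem} applies with $M=H^m$ and $m$ large. It changes $\ch(G)$ by an element of $\Q[h]$.
\QED

\begin{cor}\label{cor:cone}
The cone $\B$ contains $l^2$ for every ample $l\in A^1$ and $-\alpha^2$ for every primitive $\alpha\in A^1$. The class $h^2$ is an interior point of $\B$.
\end{cor}

{\bf Proof:} For the first statement use $S_l$ and a direct sum of copies of $W_\alpha$ and $W_{-\alpha}$ in which both contribute the same rank. Now let $z\in A^2$ and apply Lemma \ref{lem:any} to $-z$. We find that $\B$ contains $z+ch^2$ for some $c$, and hence for all larger $c$. Letting $z$ run over a basis of $A^2$ and its negative, we get the second statement.
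\QED

\subsection{The convex hull of the semistable classes.}

Let ${\cal A}$ be the real affine space of classes $w=1+w_1+\dots+w_g\in A_\R$ with $w_1$ primitive. Let $P\subset{\cal A}$ be the set of classes $\nch(F)$, where $F$ is semistable of degree zero.

\begin{prop}\label{prop:conv}
Let $u\in{\cal A}$ be such that $u_1=0$ and $\Delta(u)$ is an interior point of $\B$. Then $u$ is an interior point of the convex hull of $P$.
\end{prop}

{\bf Proof:} Otherwise there is an affine function
\[
\ell(w)=c+\ell_1(w_1)+\dots+\ell_k(w_k),\qquad \ell_k\neq0,\quad k\geq1,
\]
on ${\cal A}$ such that $\ell\geq0$ on $P$ and $\ell(u)\leq0$. We have $c\geq0$, since $1\in P$. The set $P$ is preserved by $\delta_{n^2}$. Letting $n$ tend to infinity, we get
\begin{equation}\label{eq:top}
\ell_k(w_k)\geq0\qquad\mbox{for all }w\in P .
\end{equation}

Suppose that $k=1$. Since $e^{\alpha}\in P$ for every primitive $\alpha\in A^1$, we get $\ell_1=0$, which is a contradiction.

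Suppose that $k=2$. Any semistable bundle $F$ can be tensored with some $W_\mu$ so that $c_1$ becomes zero. Then $w_2=-\Delta(F)/2$. So $\ell_2\leq0$ on $\B$, and therefore $\ell_2<0$ on the interior of $\B$. This gives $\ell(u)=c-\ell_2(\Delta(u))/2>0$, which is a contradiction.

Suppose that $k\geq3$. By (\ref{eq:top}) and Corollary \ref{cor:signs} we have $\ell_k(h^k)=0$. Given $z\in A^k$, take the bundle provided by Lemma \ref{lem:any}. Its first Chern class lies in $\Q h$. Tensoring with $W_\mu$ for a suitable $\mu\in\Q h$, we obtain $w\in P$ such that $w_k$ is congruent to a positive multiple of $z$ modulo $\Q h^k$. Thus $\ell_k(z)\geq0$ for all $z\in A^k$. Hence $\ell_k=0$, and this is again a contradiction.
\QED

\subsection{Construction of stable bundles.}

\begin{prop}\label{prop:stab}
Let $F_1,\dots,F_s$ be semistable bundles of degree zero. There is an integer $m$ with the following property. For every $n\geq1$ and every nonzero direct sum $F$ of copies of the $F_j$, the class
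\[
\nch(F)-\epsilon_n,\qquad\mbox{where}\quad
\epsilon_n=\tfrac12\,e^{mh}\big(1-e^{-h/n^2}\big),
\]
is realizable.
\end{prop}

{\bf Proof:} Let $C_0$ be a smooth complete intersection of $g-1$ divisors in $|H^a|$ on which all the $F_j$ are semistable. For each $j$ choose an exact sequence
\[
P_{j,g}\to\dots\to P_{j,0}\to F_j^*\to0
\]
whose terms $P_{j,l}$ are direct sums of powers of $H$. Choose $m$ so large that all the $F_j^*(m)$ are globally generated, and all the bundles $P_{j,l}(m-(g-1)a)$ are direct sums of line bundles $H^b$ with $b\geq2$.

Now let $n$ and $F$ be given. Put
\[
C=[n]^{-1}C_0,\qquad G=[n]^*F^{\oplus2g},\qquad M=[n]^*H^m .
\]
The curve $C$ is a smooth complete intersection of ample divisors, so it is connected. The bundle $G$ is semistable on $C$, and we take $\kappa=0$. Let $D\in|H|$ be smooth and transversal to $C$. Then
\[
k=(an^2)^{g-1}h^g>8,\qquad 2\gamma-2=(g-1)an^2k\geq k .
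\]
The bundle $G^*\otimes M$ is globally generated.

We check the last assumption of Proposition \ref{prop:elem}. The Koszul resolution of the ideal of $C\cap D$ consists of direct sums of the line bundles $[n]^*H^{-ai}\otimes H^{-e}$, where $0\leq i\leq g-1$ and $e\in\{0,1\}$. So it is enough to show that the bundles
\[
[n]^*\big(F_j^*(m-ai)\big)\otimes H^{-e}
\]
have no higher cohomology. The sequences chosen above give resolutions of these bundles, up to step $g$, by direct sums of ample line bundles. An ample line bundle on $X$ has no higher cohomology, and the claim follows.

Proposition \ref{prop:elem} now gives a stable bundle $E$ with
\[
\nch(E)=\delta_{n^2}\nch(F)-\tfrac12e^{mn^2h}(1-e^{-h})
=\delta_{n^2}\big(\nch(F)-\epsilon_n\big).
\]
It remains to apply Lemma \ref{lem:twist}.
\QED

\subsection{Proof of Theorem \ref{thm1}.}

The first statement is contained in Corollary \ref{cor:cone}. To prove the second we may assume, by Lemma \ref{lem:twist}, that $u_1=0$. By Proposition \ref{prop:conv} there are semistable bundles $F_1,\dots,F_s$ of degree zero such that the convex hull of the classes $\nch(F_j)$ contains a neighborhood of $u$ in ${\cal A}$. Every rational point of this convex hull is a rational convex combination of these classes. Hence it equals $\nch(F)$ for a direct sum $F$ of copies of the $F_j$.

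Let $m$ and $\epsilon_n$ be given by Proposition \ref{prop:stab}, and consider
\[
w^{(n)}=e^{-h/(2n^2)}\,u+\epsilon_n .
\]
The component of $\epsilon_n$ in $A^1$ is $h/(2n^2)$, so $w^{(n)}$ is a rational point of ${\cal A}$. As $m$ does not depend on $n$, the classes $w^{(n)}$ tend to $u$. For large $n$ we therefore have $w^{(n)}=\nch(F)$ with $F$ as above. Then $w^{(n)}-\epsilon_n=e^{-h/(2n^2)}u$ is realizable by Proposition \ref{prop:stab}, and $u$ is realizable by Lemma \ref{lem:twist}.
\QED

\subsection{Proof of Theorem \ref{thm2}.}

Let $F$ be semistable. After tensoring with some $W_\mu$ we may assume that it has degree zero. By Proposition \ref{prop:stab}, the class $\nch(F)$ is a limit of realizable classes. We saw in the introduction that their discriminants lie in the closed cone $\K$. Hence $\B\subset\K$.

For the converse, recall that $A^1_\R$ is identified with the space of Hermitian operators in the algebra ${\rm End}(X)\otimes\R$, which acts on $T$ (\cite{BL}, section 5.2). We claim that in each of the three cases there is a decomposition of $T$ as in section 2 such that $J\subset A^1_\R$ and $\Delta(u)$ is $U$-invariant.

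In case a) the algebra ${\rm End}(X)\otimes\R$ consists of all complex linear operators on $T$. We take $T_0=T$, so that $U$ is trivial.

In case b) the space $A^1_\R$ is a commutative algebra of Hermitian operators. We take $T_0=0$ and let $T_1,\dots,T_s$ be its joint eigenspaces. Then $J=A^1_\R$, and products of elements of $J$ are $U$-invariant.

In case c) we take $T_0=0$ and let $T_1,\dots,T_s$ be the eigenspaces of $\eta$. The projections onto them are real polynomials in $\eta$, so $J\subset A^1_\R$. The form $h\eta$ is $U$-invariant.

Since $\Delta(u)$ is an interior point of $\K$, we have $\Delta(u)-\varepsilon h^2\in\K$ for some $\varepsilon>0$. This form is $U$-invariant. By Proposition \ref{prop:av} it is a sum of forms $-\alpha^2$ and $l^2$, where $\alpha\in A^1_\R$ is primitive and $l\in A^1_\R$ is semipositive. Such $\alpha$ and $l$ are limits of rational primitive classes and of rational ample classes respectively. By Corollary \ref{cor:cone}, the form $\Delta(u)-\varepsilon h^2$ lies in the closure of $\B$, and $\varepsilon h^2$ lies in the interior of $\B$. Their sum $\Delta(u)$ is an interior point of $\B$, and Theorem \ref{thm1} applies.
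\QED

\subsection{Proof of Theorem \ref{thm3}.}

By the hard Lefschetz theorem and the Lefschetz theorem on $(1,1)$-classes we have $A^2=hA^1$. By Proposition \ref{prop:three}, condition a) means that $\Delta(u)$ is an interior point of $\K$. So in case a) the class $u$ is realizable by Theorem \ref{thm2} c). In case b) it is realizable by Lemma \ref{lem:twist} applied to $\O_X$.

Consider case c). Translating $Y$, we may assume that it is a subgroup. Let $p:X\to S=X/Y$ be the quotient. Choose unitary coordinates in which $Y$ is tangent to the $z_3$-axis, and let $h_S$ be the form on $S$ with $p^*h_S=e_1+e_2$. Its class is rational, because $p_*(h^2)=2(h\cdot Y)h_S$. By Theorem \ref{thm1} for the surface $S$, there is an $h_S$-stable bundle $F$ on $S$ with $\nch(F)=1-\lambda[{\rm pt}]$. The curvature of its Hermitian--Einstein connection is primitive for $h_S$, so its pullback is primitive for $h$. Thus $p^*F$ is polystable. It is also simple, because $p$ has connected fibers, and hence it is stable. We have $\nch(p^*F)=1-\lambda[Y]$, and $u$ is realizable by Lemma \ref{lem:twist}.

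Conversely, let $u=\nch(E)$ with $E$ stable, and suppose that a) does not hold. Then $\Delta=\Delta(u)$ lies on the boundary of $\K$. If $\Delta=0$, then $\Theta=0$ by (\ref{eq:cw}) and (\ref{eq:pt}), and $u=e^{u_1}$.

Let $\Delta\neq0$. Since $\K$ is round, there is a linear function, nonnegative on $\K$, whose zeros in $\K$ are exactly the ray through $\Delta$. Apply it to (\ref{eq:pt}) and average over $X$. We find that at every point of $X$ all the forms $\beta_j^2$ lie in $\R\Delta$. Now we use the two cases of Proposition \ref{prop:three}.

In case (i) we get $\Theta=\alpha\otimes\Phi$, where $\alpha$ is a constant nondegenerate form and $\Phi$ is a smooth trace-free endomorphism of $E$. The Bianchi identity gives $\alpha\wedge\nabla\Phi=0$. Multiplication by $\alpha$ is injective on $1$-forms, so $\Phi$ is parallel and therefore holomorphic. As $E$ is stable, $\Phi=0$. This contradicts $\Delta\neq0$.

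In case (ii) the rational form $\Delta$ is a positive multiple of $e_1e_2$. Its kernel, the $z_3$-axis, is then a rational subspace of $T$, so it is tangent to an elliptic curve $Y\subset X$. Thus $\Delta=2\lambda[Y]$ with $\lambda$ rational and positive. The form $\Theta$ involves only the differentials of $z_1$ and $z_2$ and their conjugates, so $\Theta^3=0$. By (\ref{eq:cw}) we obtain $u=e^{u_1}(1-\lambda[Y])$.
\QED

\end{document}
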